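\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\dom}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\wh}{\widehat}
\newcommand{\hr}{\widehat\rho}
\newcommand{\hu}{\widehat u}
\newcommand{\hU}{\widehat U}
\newcommand{\av}[1]{\big\langle #1\big\rangle_t}

\title{\textsc{Perturbation of singular equilibria\\ of two-component systems:\\
a short proof of the hydrodynamic limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

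\begin{document}
\maketitle

\begin{abstract}
T\'oth and Valk\'o proved that, in a large class of one-dimensional particle
systems with two conservation laws, small perturbations of a singular
equilibrium follow the smooth solutions of
\[
\pt\rho+\px(\rho u)=0,\qquad \pt u+\px(\rho+\gamma u^2)=0,
\]
provided that $\gamma>1$. We give a short, self-contained proof, for the same
models and the same scaling exponents, which also covers $\gamma=1$. We keep
their idea of cutting off large densities with a Lax entropy. The analysis of
this entropy through Riemann functions is replaced by Gr\"onwall's lemma in a
bounded angular variable. The probabilistic part reduces to two estimates and
does not use the equivalence of ensembles.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The PDE and its microscopic derivation}

This paper is about the system
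\begin{equation}\label{pde}
\pt\rho+\px(\rho u)=0,\qquad \pt u+\px(\rho+\gamma u^2)=0
\end{equation}
for a density $\rho\ge0$ and a slope $u\in\R$. Its two characteristic speeds
coincide at $(\rho,u)=(0,0)$. T\'oth and Valk\'o \cite{TV} showed that, for
$\gamma>1$, it governs small perturbations of such a singular equilibrium in a
large class of lattice gases.

Perturbations of regular equilibria lead to simpler equations. One obtains the
Burgers equation when there is one conservation law \cite{Sep,TV1}, and two
decoupled Burgers equations at a strictly hyperbolic point of a two-component
system \cite{Val,XZ}. For the singular case we know of no proof besides the
original one.

That proof uses Yau's relative entropy method \cite{Yau}. The obstacle is that
the entropy $\rho\log\rho+u^2/2$ does not dominate the flux $\rho u$. The
remedy found in \cite{TV} is to cut off large densities by a Lax entropy with
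logarithmic Cauchy data, and to absorb the resulting error in the entropy
production. We keep this idea and simplify the proof in three places.

\begin{enumerate}
\item[(a)] \emph{The bounds on the cutoff.} This is the main point. In
\cite{TV} they come from four differentiated equations written in Riemann
invariants. The Riemann functions of these equations are estimated through
Goursat problems, first for \eqref{pde} and then, by perturbation, for general
fluxes. None of this is needed. Two combinations of the second derivatives of
the entropy satisfy a closed system along the characteristics. Its
coefficients blow up at the origin, but they are dominated by the rate at which
the \emph{bounded} function
\[
\vartheta=\frac{u}{\sqrt{\rho+u^2}}+\text{const}\cdot u
\]
increases along both families of characteristics. With $\vartheta$ as time,
Gr\"onwall's lemma gives a uniform bound.

\item[(b)] \emph{The use of the cutoff.} In \cite{TV} the relative entropy is
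differentiated, and the microscopic flux is then split into five terms. We
replace the density by its cutoff version \emph{before} differentiating. One
balance formula then handles both equations of \eqref{pde}, and one pointwise
inequality finishes the proof.

\item[(c)] \emph{The block estimates.} A microcanonical measure is at most a
polynomial factor times a product measure, and this factor does no harm. So
the Chernoff and Hoeffding bounds replace the equivalence of ensembles and the
inductive estimate of microcanonical exponential moments in \cite{TV}.
\end{enumerate}

Several other ingredients are borrowed. The passage from entropy production to
block estimates goes back to Varadhan \cite{Var} and, in its logarithmic
Sobolev form, to Yau; see \cite{FT}. Lax entropies of smooth block averages are
treated in the manner of Fritz and T\'oth \cite{FT}. The weighted gradient
bound, and the idea of proving it by pairing sites, come from \cite{TV}. The
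final pointwise computation is the weak--strong stability argument of Dafermos
and DiPerna \cite{Daf,DiP}. No lemma of \cite{TV} is assumed.

\subsection{The structure of the paper}

Sections \ref{s:models} and \ref{s:main} describe the models and state the
theorem. Section \ref{s:prep} expresses the relative entropy through block
averages. Section \ref{s:cutoff} states the properties of the cutoff, and
Section \ref{s:tools} states the two probabilistic estimates. The theorem is
deduced from these three propositions in Section \ref{s:proof}. They are proved
in Sections \ref{s:cutoffproof} and \ref{s:toolsproof}.

\section{Microscopic models}\label{s:models}

The setting and the labels (A)--(I) of the conditions are those of \cite{TV}.

\subsection{State space, conserved quantities}

Let $\T^n=\Z/n\Z$ and $\T=\R/\Z$. A configuration $(\omega_j)_{j\in\T^n}$ has
spins in a finite set $\Omega$, which carries a strictly positive probability
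measure $\pi$. The conserved quantities are $\eta:\Omega\to\{0,1,2,\dots\}$,
which takes the values $0$ and $1$, and $\zeta:\Omega\to v_0\Z$ or
$v_0(\Z+\frac12)$. The functions $1,\eta,\zeta$ are linearly independent, and
$v_0$ is such that $\mathbf{Var}_\pi(\zeta\,|\,\eta=0)=1$. An involution $R$ of
$\Omega$ preserves $\pi$ and $\eta$ and changes the sign of $\zeta$. For a
function $\xi$ of one or two spins, $\xi_j$ means $\xi(\omega_j)$ or
$\xi(\omega_j,\omega_{j+1})$.

Let $\dom$ be the convex hull of the values of $(\eta,\zeta)$, and let
$u^*=\max\zeta$. The polygon $\dom$ is symmetric under $u\mapsto-u$. It meets
$\{\rho=0\}$ in a segment $\{0\}\times[-u_*,u_*]$, which we call \emph{the
edge}. For $(\rho,u)$ in the interior of $\dom$, let $\pi_{\rho,u}$ be the
probability measure proportional to $e^{\tau\eta+\theta\zeta}\pi$ under which
$(\eta,\zeta)$ has mean $(\rho,u)$. On the boundary the definition is the same,
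with $\pi$ restricted to the spins of the smallest face containing $(\rho,u)$.

\subsection{Rate functions, generators, stationary measures}

Let $\Theta_j^{\omega'\omega''}$ replace the spins at $j,j+1$ by
$\omega',\omega''$. Given rates $r,s:\Omega^4\to[0,\infty)$, put
\[
L^nf=\sum_{j\in\T^n}\sum_{\omega',\omega''}
r(\omega_j,\omega_{j+1};\omega',\omega'')
\big(f\circ\Theta_j^{\omega'\omega''}-f\big),
\]
and define $K^n$ in the same way with $s$ in place of $r$. We assume the
following.
\begin{enumerate}
\item[(A)] Jumps of positive rate preserve $\eta_j+\eta_{j+1}$ and
$\zeta_j+\zeta_{j+1}$.
\item[(B)] They connect any two configurations with the same $\sum\eta_j$ and
$\sum\zeta_j$.
\item[(C)] $r(R\omega_2,R\omega_1;R\omega_2',R\omega_1')
=r(\omega_1,\omega_2;\omega_1',\omega_2')$, and the same holds for $s$.
\item[(D)] $Q(\omega_1,\omega_2)+Q(\omega_2,\omega_3)+Q(\omega_3,\omega_1)=0$,
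where
\[
Q(\omega_1,\omega_2)=\sum_{\omega_1',\omega_2'}
\Big\{\frac{\pi(\omega_1')\pi(\omega_2')}{\pi(\omega_1)\pi(\omega_2)}\,
r(\omega_1',\omega_2';\omega_1,\omega_2)
-r(\omega_1,\omega_2;\omega_1',\omega_2')\Big\}.
\]
\item[(E)] The rates $s$ are in detailed balance with $\pi\otimes\pi$.
\end{enumerate}
By (A), (D) and (E), the measures $\pi_{\rho,u}^{\otimes n}$ are stationary for
$L^n$ and reversible for $K^n$.

\subsection{Fluxes}

We have $L^n\eta_j=\psi_{j-1}-\psi_j$ and $L^n\zeta_j=\phi_{j-1}-\phi_j$, where
\[
\psi(\omega_1,\omega_2)=\sum_{\omega_1',\omega_2'}
r(\omega_1,\omega_2;\omega_1',\omega_2')\big(\eta(\omega_2')-\eta(\omega_2)\big),
\]
and $\phi$ is the same expression with $\zeta$ in place of $\eta$. The rates
$s$ define fluxes $\psi^s,\phi^s$ in the same way.
\begin{enumerate}
\item[(F)] There are $\kappa,\chi:\Omega\to\R$ with
$\psi^s_j=\kappa_j-\kappa_{j+1}$ and $\phi^s_j=\chi_j-\chi_{j+1}$.
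\end{enumerate}
By (A), $\psi_j=\psi^s_j=0$ when $\eta_j=\eta_{j+1}=0$. Hence $\kappa$ is
constant on $\{\eta=0\}$, and we take this constant to be zero.

The macroscopic fluxes $\Psi(\rho,u)$ and $\Phi(\rho,u)$ are the means of
$\psi$ and $\phi$ under $\pi_{\rho,u}^{\otimes2}$. As in \cite{TV}, they are
taken to be smooth on the closed polygon $\dom$. We add a constant to $\phi$ so
that $\Phi(0,0)=0$.

\medskip\noindent\textbf{Remark.}
Two features of this setting are used in \cite{TV} without having a label.
One is the smoothness of the fluxes up to the boundary (Sections 2.4 and 3.1
there). The other is that $\eta$ takes the value $1$. This makes the fugacity
proportional to a small density (Section 4.1 there), and it is the reason why
$\rho$ has coefficient $1$ in the second flux of \eqref{pde}.

\section{Low density asymptotics and the main result}\label{s:main}

\subsection{Low density asymptotics}

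By (C), $\Psi$ is odd and $\Phi$ is even in $u$. Also, $\Psi$ vanishes on the
edge. Put $\gamma=\frac12\Phi_{uu}(0,0)$ and assume:
\begin{enumerate}
\item[(G)] $\Psi_{\rho u}(0,0)=1$.
\item[(H)] $\Phi_u-\Psi_\rho$, $\Phi_\rho$ and $\Psi_{\rho u}$ do not vanish at
$(0,u)$ for $0<|u|\le u_*$.
\end{enumerate}

Let $z=e^\tau$ and $P(z,\theta)=\log\E_\pi\big(z^\eta e^{\theta\zeta}\big)$.
This function is smooth near the origin and even in $\theta$. Moreover
$c_0:=P_z(0,0)>0$ and $P_{\theta\theta}(0,0)=1$. Inverting
$(\rho,u)=(zP_z,P_\theta)$ near the origin gives
\begin{equation}\label{lowdens}
\begin{gathered}
c_0z=\rho\big(1+\cO(\rho+u^2)\big),\qquad
\theta=u\big(1+\cO(\rho+u^2)\big),\\
P=P(0,0)+\rho+u^2/2+\cO(\rho^2+u^4).
\end{gathered}
\end{equation}
Under (A) and (D), the Onsager relation
$\partial_\tau\Phi=\partial_\theta\Psi$ holds; see \cite{TV2} and
\cite[Lemma 1]{Val}. (It expresses the fact that
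$L^n(\eta_0\zeta_0+2\eta_0\zeta_1)$ has mean zero in equilibrium.) At $u=0$ it
reads $\Phi_\rho\,\rho_\tau=\Psi_u\,u_\theta$. Since $\rho_\tau\sim\rho$ and
$u_\theta\to1$ as $\rho\to0$, we get $\Phi_\rho(0,0)=1$.

Fix $\beta>0$ and put $\eps=n^{-\beta}$. On
$\dom^n=\{(\rho,u):(\eps^2\rho,\eps u)\in\dom\}$ define
\[
\Psi^n(\rho,u)=\eps^{-3}\Psi(\eps^2\rho,\eps u),\qquad
\Phi^n(\rho,u)=\eps^{-2}\Phi(\eps^2\rho,\eps u).
\]
By Taylor's formula, $(\Psi^n,\Phi^n)\to(\rho u,\rho+\gamma u^2)$ uniformly on
bounded sets. Since $\Psi_u$ vanishes on the edge and $\Phi_u$ vanishes on
$\{u=0\}$, we have on all of $\dom^n$
\begin{equation}\label{fluxbounds}
|\Psi^n_u|\le C\rho,\qquad |\Phi^n_u|\le C|u|,\qquad |\Phi^n|\le C(\rho+u^2).
\end{equation}

\subsection{The main result}

Let $\Omega^m_{N,Z}$ be the set of configurations of $m$ spins with
$\sum\eta_j=N$ and $\sum\zeta_j=Z$. When it is not empty, let $\pi^m_{N,Z}$ be
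$\pi^{\otimes m}$ conditioned on it, with expectation $\E^m_{N,Z}$. The last
assumption is a logarithmic Sobolev inequality.
\begin{enumerate}
\item[(I)] There is $\aleph<\infty$ such that, for all $m,N,Z$ and every
probability density $f$ with respect to $\pi^m_{N,Z}$,
\[
\E^m_{N,Z}(f\log f)\le\aleph\,m^2\sum_{j=1}^{m-1}\E^m_{N,Z}\,d_j(f),
\]
where $d_j(f)=\frac12\sum_{\omega',\omega''}
s(\omega_j,\omega_{j+1};\omega',\omega'')
\big(\sqrt f\circ\Theta_j^{\omega'\omega''}-\sqrt f\big)^2$.
\end{enumerate}

Let $\mu^n_t$ be the law at time $t$ of the process with generator
\[
G^n=n^{1+\beta}L^n+n^{1+\beta+\delta}K^n .
\]
We write $H(\cdot\,|\,\cdot)$ for relative entropy.

\begin{theorem}[T\'oth and Valk\'o \cite{TV} for $\gamma>1$]\label{thm}
Assume {\rm(A)--(I)} and $\gamma\ge1$. Let $\beta>0$ and $\delta$ satisfy
\begin{equation}\label{exponents}
2\delta-8\beta>1,\qquad \delta+3\beta<1.
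\end{equation}
Let $(\rho,u)$ be a smooth solution of \eqref{pde} on $[0,T]\times\T$ with
$\inf_x\rho(0,x)>0$, and put
\[
\nu^n_t=\bigotimes_{j\in\T^n}\pi_{\eps^2\rho(t,j/n),\,\eps u(t,j/n)} .
\]
If $H(\mu^n_0\,|\,\nu^n_0)=o(n^{1-2\beta})$, then
$H(\mu^n_t\,|\,\nu^n_t)=o(n^{1-2\beta})$ uniformly in $t\in[0,T]$.
\end{theorem}

\section{Notations and preparatory computations}\label{s:prep}

\subsection{Notation}

Write $U=(\rho,u)$ for the smooth solution. Along the flow of $u$ we have
$\dot\rho=-\rho\,\px u$. Hence $\rho$ stays bounded away from zero and
$v=\log\rho$ is smooth. By \eqref{pde},
\begin{equation}\label{vu}
\pt v=-u\,\px v-\px u,\qquad \pt u=-\rho\,\px v-2\gamma u\,\px u .
\end{equation}
With $\pi^n=\pi_{\eps^2,0}^{\otimes n}$, put
\[
h^n(t)=\frac{H(\mu^n_t\,|\,\nu^n_t)}{n\eps^2},\qquad
s^n(t)=\frac{H(\mu^n_0\,|\,\pi^n)-H(\mu^n_t\,|\,\pi^n)}{n\eps^2}\ge0 .
\]
The symbol $\E$ without a subscript refers to the process. For a random field
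$X$ we write
\[
\av{X}=\E\int_0^t\!\!\int_\T X(t',x)\,dx\,dt' .
\]

Two parameters $\alpha$ and $M$ will enter the cutoff. Positive constants $c,C$
depend only on the model, the exponents and the solution. Constants $C'$ may
also depend on $\alpha$ and $M$. Terms $o(1)$ tend to zero as $n\to\infty$ with
$\alpha,M$ fixed, uniformly in $t$, $x$ and the configuration. Throughout, $n$
is large.

\subsection{Blocks}

By \eqref{exponents} we can fix $\lambda$ with
$(1+\delta+5\beta)/3<\lambda<\delta-\beta$. The block length is
$l=\lfloor n^\lambda\rfloor$, and $\sigma=n^{\beta+\delta-1}$ is the
macroscopic viscosity. Each of the quantities
\begin{equation}\label{small}
\frac{n^{1+5\beta+\delta}}{l^3},\qquad \frac{l}{n^{\delta-\beta}},\qquad
\frac{\sigma}{\eps^2},\qquad \frac{l}{n\eps^2},\qquad \frac1{l\eps^2}
\end{equation}
tends to zero.

Let $k(y)=(1-|y|)^2(1+2|y|)$ for $|y|\le1$, and $k(y)=0$ otherwise. This kernel
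has integral one and a Lipschitz derivative, and
\begin{equation}\label{kernel}
k(y)+k(y-1)=1\quad(0\le y\le1),\qquad (k')^2\le36\,k .
\end{equation}
Extend configurations periodically to $\Z$ and put
\[
\wh\xi(x)=\frac1l\sum_{j\in\Z}k\Big(\frac{nx-j}{l}\Big)\xi_j,\qquad
\hU=(\hr,\hu)=\big(\eps^{-2}\wh\eta,\ \eps^{-1}\wh\zeta\,\big).
\]
By \eqref{kernel} the weights add up to exactly one, so $\hU(x)\in\dom^n$. All
averages at $x$ depend only on the $2l+1$ spins of the block
$I(x)=\{j:nx-l<j\le nx+l+1\}$.

\subsection{The relative entropy}

Let $f_t=\log(d\nu^n_t/d\pi^n)$. By \eqref{lowdens}, site $j$ contributes
\[
\big(v+\cO(\eps^2)\big)\eta_j+\eps u\,\zeta_j-\eps^2\big(\rho-1+u^2/2\big)+\cO(\eps^3)
\]
to $f_t$, where $\rho,u,v$ are evaluated at $(t,j/n)$. Passing to block
averages changes $f_t/(n\eps^2)$ by $\cO(l/(n\eps^2))$. Therefore
\begin{align*}
\frac{f_t}{n\eps^2}={}&\int_\T\big\{v(\hr-\rho)+u(\hu-u)\big\}\,dx
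+\int_\T\Big\{\rho\log\rho-\rho+1+\frac{u^2}2\Big\}\,dx\\
&+o(1)\Big(1+\int_\T\hr\,dx\Big).
\end{align*}
The second integral is constant in time, because its derivative is
$\int\px(\rho u+\gamma u^3/3)\,dx$. The mass $\int\hr\,dx$ is conserved, and
its mean is bounded by Proposition \ref{p:fixed} below, applied at $t=0$. Now
use $H(\mu^n_t\,|\,\nu^n_t)=H(\mu^n_t\,|\,\pi^n)-\E_{\mu^n_t}f_t$ and
$h^n(0)=o(1)$. We obtain
\begin{equation}\label{identity}
h^n(t)+s^n(t)=m^n(0)-m^n(t)+o(1),
\end{equation}
where
\[
m^n(t)=\E\int_\T\big\{v(\hr-\rho)+u(\hu-u)\big\}(t,x)\,dx .
\]

\section{Cutoff}\label{s:cutoff}

The time derivative of $m^n$ contains the product $(\hr-\rho)(\hu-u)$, which is
not controlled by $h^n$. We shall therefore replace $\hr$ in $m^n$ by a Lax
entropy that equals the density on a bounded set and has a smaller flux.

A \emph{Lax entropy/flux pair} on $\dom^n$ is a pair of $C^2$ functions
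$(S,F)$ with
\[
\nabla F=S_\rho\nabla\Psi^n+S_u\nabla\Phi^n .
\]
For $p\in\R^2$ and $\rho\ge0$ we use the norm
\[
|p|_\rho=\Big(\frac{p_1^2}{1+\rho}+p_2^2\Big)^{1/2}.
\]

\begin{proposition}[The cutoff]\label{p:cutoff}
Let $0<\alpha\le1\le M$. For all large $n$ there is a Lax entropy/flux pair
$(S^n,F^n)$ such that, for $(\rho,u)\in\dom^n$ and $p,q\in\R^2$,
\begin{gather}
S^n=\rho\quad\text{and}\quad F^n=\Psi^n\qquad\text{if }\rho+u^2\le M,
\label{c1}\\
|\nabla^2S^n(p,q)|\le\alpha\,|p|_\rho|q|_\rho,\qquad
|\nabla S^n\cdot p|\le C\eps^{-1}|p|_\rho,\label{c2}\\
|F^n|\le C'(1+u^2).\label{c3}
\end{gather}
\end{proposition}

The proof is in Section \ref{s:cutoffproof}. It is the only place where (H) and
$\gamma\ge1$ are used.

\section{Tools}\label{s:tools}

The two estimates of this section are proved in Section \ref{s:toolsproof}.
The first concerns
\[
\cE=\cE(\hU\,|\,U)=\hr\log\frac{\hr}{\rho}-\hr+\rho+\frac12(\hu-u)^2 .
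\]
Note that $\cE\ge0$ and $\cE\ge\hr+\hu^2/3-C$.

\begin{proposition}[Fixed time bound]\label{p:fixed}
For $t\in[0,T]$,
\[
\E\int_\T\cE(t,x)\,dx\le Ch^n(t)+o(1).
\]
\end{proposition}

The second says that $\hU$ obeys the rescaled Euler equations up to a small
current.

\begin{proposition}[Time-averaged bound]\label{p:current}
There is a field $J=J(\omega,x)\in\R^2$, of class $C^1$ in $x$, such that
\begin{equation}\label{conslaw}
G^n\hU=-\px\big\{(\Psi^n,\Phi^n)(\hU)+J\big\},
\end{equation}
and such that $\cQ=\sigma|\px\hU|_{\hr}^2+\sigma^{-1}|J|_{\hr}^2$ satisfies
$\av{\cQ}\le Cs^n(t)+o(1)$.
\end{proposition}

\section{Proof of the main result}\label{s:proof}

\subsection{The balance of a Lax entropy}

\begin{lemma}\label{l:balance}
For each $n$, let $(S,F)$ be a Lax entropy/flux pair on $\dom^n$ satisfying
\eqref{c2}. Let $\varphi$ be one of the functions $v,u$. Then
\[
\bigg|\,\E\Big[\int_\T\varphi\,S(\hU)\,dx\Big]_0^t
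-\av{S(\hU)\,\pt\varphi+F(\hU)\,\px\varphi}\bigg|
\le\big(C\alpha+o(1)\big)s^n(t)+o(1).
\]
\end{lemma}

\begin{proof}
Neighbouring weights differ by $\cO(l^{-2})$. By (A), a jump therefore changes
$\hU(x)$ by $\cO(\eps^{-2}l^{-2})$. The jumps that change it have total rate
$\cO(l\,n^{1+\beta+\delta})$, and $\nabla^2S$ is bounded on the convex set
$\dom^n$. Taylor's formula and \eqref{conslaw} give
\begin{align*}
G^nS(\hU)&=\nabla S(\hU)\cdot G^n\hU+\cO\big(n^{1+5\beta+\delta}l^{-3}\big)\\
&=-\px F(\hU)-\nabla S(\hU)\cdot\px J+o(1).
\end{align*}
By Dynkin's formula and integration by parts, the difference to be estimated is
\[
\av{\varphi\,\nabla^2S(\px\hU,J)+(\px\varphi)\,\nabla S\cdot J}+o(1).
\]
By \eqref{c2}, the first term is at most $C\alpha\cQ$ in absolute value. The
second is at most $C\eps^{-1}\sqrt{\sigma\cQ}\le o(1)(1+\cQ)$. Now apply
Proposition \ref{p:current}.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

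Fix $M$ so large that $\rho+u^2<M$ on $[0,T]\times\T$, and
\begin{equation}\label{M}
1+\hr+\hu^2\le4\cE\qquad\text{whenever }\hr+\hu^2>M .
\end{equation}
Take $(S^n,F^n)$ from Proposition \ref{p:cutoff}, with $\alpha$ still to be
chosen.

As functions of $\hU$, both $S^n(\hU)-\hr$ and $\cE$ vanish at $U$ together
with their gradients. The Hessian of $\cE$ is $\operatorname{diag}(1/\hr,1)$.
Thus \eqref{c2} shows that $\alpha\cE\pm(S^n(\hU)-\hr)$ is convex, and hence
\begin{equation}\label{Sclose}
|S^n(\hU)-\hr|\le\alpha\,\cE .
\end{equation}
Let $\widetilde m^n$ be defined like $m^n$, with $S^n(\hU)$ in place of $\hr$.
By Proposition \ref{p:fixed},
\begin{equation}\label{mclose}
|\widetilde m^n(t)-m^n(t)|\le C\alpha\,h^n(t)+o(1).
\end{equation}

Apply Lemma \ref{l:balance} to the pair $(S^n,F^n)$ with $\varphi=v$, and to
the pair $(u,\Phi^n)$ with $\varphi=u$. Subtract the two equations \eqref{pde},
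tested against $v$ and $u$ respectively. This gives
\begin{equation}\label{mdiff}
\big|\widetilde m^n(t)-\widetilde m^n(0)-\av{X}\big|
\le\big(C\alpha+o(1)\big)s^n(t)+o(1),
\end{equation}
where
\begin{align*}
X={}&\big(S^n(\hU)-\rho\big)\pt v+\big(F^n(\hU)-\rho u\big)\px v\\
&+(\hu-u)\,\pt u+\big(\Phi^n(\hU)-\rho-\gamma u^2\big)\px u .
\end{align*}

We claim that $|X|\le C'\cE+o(1)$. If $\hr+\hu^2>M$, this follows from
\eqref{fluxbounds}, \eqref{c3}, \eqref{M} and \eqref{Sclose}. If
$\hr+\hu^2\le M$, then \eqref{c1} and \eqref{vu} give
\[
X=(\hr-\rho)(\hu-u)\,\px v+\gamma(\hu-u)^2\,\px u+o(1),
\]
and $|\hU-U|^2\le C'\cE$ on this bounded set. This proves the claim.

Combining \eqref{identity}, \eqref{mclose}, \eqref{mdiff} and Proposition
\ref{p:fixed}, we get
\[
h^n(t)+s^n(t)\le\big(C\alpha+o(1)\big)\big(h^n(t)+s^n(t)\big)
+C'\int_0^th^n(t')\,dt'+o(1).
\]
Choose $\alpha$ with $C\alpha\le\frac12$. By Gr\"onwall's lemma,
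$h^n(t)+s^n(t)\to0$ uniformly on $[0,T]$. \qed

\section{Construction of the cutoff: proof of Proposition \ref{p:cutoff}}
\label{s:cutoffproof}

We work with the unscaled fluxes and with $u\ge0$, and we rescale at the end.

\subsection{The entropy equation and its characteristics}

The form $S_\rho\,d\Psi+S_u\,d\Phi$ is closed if and only if
\begin{equation}\label{enteq}
\Phi_\rho S_{uu}=\Psi_uS_{\rho\rho}+(\Phi_u-\Psi_\rho)S_{\rho u}.
\end{equation}
Put
\[
A=\frac{\Psi_u}{\rho\,\Phi_\rho},\qquad B=\frac{\Phi_u-\Psi_\rho}{u\,\Phi_\rho}.
\]
The numerators vanish for $\rho=0$ and for $u=0$ respectively, and
$\Phi_\rho>0$ on the edge. So $A$ and $B$ are smooth near the edge. We have
$A(0,0)=1\le2\gamma-1=B(0,0)$. By (H), both functions are positive on
$\dom\cap\{\rho\le\rho_0\}$ for some $\rho_0>0$. Extend them to smooth positive
functions on the rectangle $\Pi=[0,\rho_0]\times[0,u^*]$. On $\Pi\cap\dom$,
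equation \eqref{enteq} becomes
\begin{equation}\label{wave}
S_{uu}=aS_{\rho\rho}+bS_{\rho u},\qquad a=\rho A,\quad b=uB.
\end{equation}

We regard $u$ as time. The characteristics are the curves $d\rho/du=c_\pm$,
where $c_-\le0\le c_+$ are the roots of $c^2+bc=a$. Put
\[
D_\pm=\partial_u+c_\pm\partial_\rho,\qquad w=\sqrt{\rho+u^2}.
\]
On $\Pi\setminus\{(0,0)\}$ we have
\begin{equation}\label{speeds}
c_+-c_-\asymp|c_-|\asymp w,\qquad c_+=\frac a{|c_-|}\asymp\frac\rho w,\qquad
|D_\pm w|\le C,
\end{equation}
where $\asymp$ means that the ratio is bounded above and below. Since
$A(0,0)\le B(0,0)$, we have $A\le B+Cw$. Hence
$uA\le b+Cuw\le|c_-|(1+Cu)$, that is,
\begin{equation}\label{key}
uc_+\le\rho\,(1+Cu).
\end{equation}

Next,
\[
D_\pm\frac uw=\frac{\rho-uc_\pm/2}{w^3}.
\]
For the lower sign this is at least $c/w$, by \eqref{speeds}. For the upper
sign it is at least $\rho/(2w^3)-C$, by \eqref{key} and $\rho u\le w^3$. So for
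a large constant $C_1$, the function $\vartheta=u/w+C_1u$ satisfies
\begin{equation}\label{clock}
0\le\vartheta\le C,\qquad D_\pm\vartheta\ge c\,\Big(1+\frac{|c_\pm|}{w^2}\Big).
\end{equation}

\subsection{The Cauchy problem}

Let $\underline r>M$ be a large number depending only on $M$, and put
$\overline r=e^{2/\alpha}\underline r$. Choose a smooth $g:\R\to[0,1]$ with
\[
g=1\ \text{ on }(-\infty,\underline r],\qquad
g=0\ \text{ on }[\overline r,\infty),\qquad |yg'(y)|\le\alpha .
\]
A smoothed linear interpolation in $\log y$ will do. We prescribe
\[
S(\rho,0)=\int_0^\rho g(y/\eps^2)\,dy,\qquad S_u(\rho,0)=0 .
\]
Up to smoothing, $\rho-S$ has the Cauchy data used in \cite{TV}.

Equation \eqref{wave} is strictly hyperbolic on the compact set
$\Pi_\eps=\Pi\cap\{w\ge\eps\}$. Extend $a,b$ from $\Pi_\eps$ to smooth bounded
functions on $\R\times[0,u^*]$ with $\inf(b^2+4a)>0$. For such an equation the
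Cauchy problem with smooth data has a unique smooth solution, and its value at
a point depends only on the data between the feet of the two characteristics
through that point \cite[Chapter V]{CH}. Call this solution $S$. Let $\Gamma_-$
be the $c_-$-characteristic from $(\underline r\eps^2,0)$, and $\Gamma_+$ the
$c_+$-characteristic from $(\overline r\eps^2,0)$. Then $S=\rho$ on the side of
$\Gamma_-$ with smaller $\rho$, and $S$ is constant on the side of $\Gamma_+$
with larger $\rho$. We now locate these two curves.

While $\Gamma_-$ is in $\Pi_\eps$, \eqref{speeds} gives
$w\ge\eps\sqrt{\underline r}-Cu\ge\eps\sqrt{\underline r}-Cw$ on it. We fix
$\underline r$ so large that this implies $w^2>M\eps^2$. Then $\Gamma_-$ can
leave $\Pi_\eps$ only through $\rho=0$, and it cannot return, since $c_-<0$
there. Consequently
\begin{equation}\label{inner}
S=\rho\qquad\text{on }\Pi\cap\{w^2\le M\eps^2\}.
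\end{equation}

On $\Gamma_+$ we have $w\le C'\eps$ for $u\le\eps$, by \eqref{speeds}. By
\eqref{key}, the quantity $\rho e^{-Cu}/u$ does not increase along $\Gamma_+$.
Hence $\rho\le C'\eps(\eps+u)$ on $\Gamma_+$. In particular $\Gamma_+$ stays in
$\Pi_\eps$ for large $n$, and
\begin{equation}\label{outer}
S\text{ is constant for }\rho\ge C'\eps(\eps+u).
\end{equation}

Let $\Sigma$ be the closed part of $\Pi$ between $\Gamma_-$ and $\Gamma_+$. It
lies in $\Pi_\eps$, where the coefficients were not changed, and $\nabla^2S=0$
in the rest of $\{\rho\ge0\}$. So $S$ solves \eqref{enteq} on all of
$\dom\cap\{u\ge0\}$.

\subsection{Bounds on the second derivatives}

On $\Sigma$ put
\[
W=aS_{\rho\rho},\qquad Y=S_{\rho u},\qquad X_\pm=W-c_\pm Y .
\]
Then $W_u=aY_\rho+(A_u/A)W$, and \eqref{wave} gives $Y_u=W_\rho+(bY)_\rho$.
Since $c_\pm^2+bc_\pm=a$, the derivatives of $W$ and $Y$ cancel in
$D_\pm X_\pm$:
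\[
D_\pm X_\pm=\frac{A_u}A\,W-\big(c_\pm b_\rho+D_\pm c_\pm\big)Y .
\]
Differentiating $c_\pm^2+bc_\pm=a$, we find
\[
\pm(c_+-c_-)\,D_\pm c_\pm=a_u+c_\pm(a_\rho-D_\pm b).
\]
Here $|a_u|\le C\rho\le C|c_\pm|$, so $|D_\pm c_\pm|\le C|c_\pm|/w$. Using
$W=X_\pm+c_\pm Y$ and $Y=(X_--X_+)/(c_+-c_-)$, we conclude that
\begin{equation}\label{transport}
|D_\pm X_\pm|\le C|X_\pm|+C\,\frac{|c_\pm|}{w^2}\big(|X_+|+|X_-|\big).
\end{equation}
By \eqref{clock}, the right side is at most $C(|X_+|+|X_-|)\,D_\pm\vartheta$.

Follow either characteristic backwards from a point of $\Sigma$. It cannot
cross $\rho=0$, where $c_-<0=c_+$. So it stays in $\Sigma$ until it reaches
$\Gamma_-\cup\Gamma_+$, where $X_\pm=0$, or the axis $u=0$, where
$|X_\pm|=|W|\le C\alpha$. Let $\overline X(y)$ be the maximum of $|X_+|+|X_-|$
on $\Sigma\cap\{\vartheta\le y\}$. Integration along the two characteristics
gives
\[
\overline X(y)\le C\alpha+C\int_0^y\overline X(y')\,dy' .
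\]
Since $\vartheta$ is bounded, Gr\"onwall's lemma yields $|X_\pm|\le C\alpha$ on
$\Sigma$. Therefore
\begin{equation}\label{hess}
\rho\,|S_{\rho\rho}|+w\,|S_{\rho u}|+|S_{uu}|\le C\alpha .
\end{equation}

At a point $(\rho,u)\in\Sigma$ with $\rho\le\eps^2$ we need a better bound on
$S_{\rho\rho}$. The backward $c_+$-characteristic from this point stays in
$\{\rho\le\eps^2\}$, so it meets $\Gamma_-$, where $X_+=0$. Along the way
$w\ge\eps$ and $\int c_+\,du\le\rho$. By \eqref{transport},
$|D_+X_+|\le C|X_+|+C\alpha\eps^{-2}c_+$, and hence
$|X_+|\le C\alpha\rho/\eps^2$ at our point. The term $c_+Y$ obeys the same
bound, by \eqref{speeds} and \eqref{hess}. So does $W=X_++c_+Y$, which means
that
\begin{equation}\label{hess2}
|S_{\rho\rho}|\le C\alpha\,\eps^{-2}\qquad\text{for }0\le\rho\le\eps^2 .
\end{equation}

\subsection{Rescaling and the flux}

For $\rho\ge0$ and $|u|\le u^*/\eps$ define
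$S^n(\rho,u)=\eps^{-2}S(\eps^2\rho,\eps|u|)$. This function is $C^2$, because
$S_u(\rho,0)=0$. By the parity of $\Psi$ and $\Phi$ it is a Lax entropy on
$\dom^n$. Let $F^n$ be its flux, normalized by $F^n(0,0)=0$. Then \eqref{inner}
gives \eqref{c1}.

Since $w\ge\eps$ on $\Sigma$, the bounds \eqref{hess} and \eqref{hess2} become
\begin{equation}\label{hessn}
|S^n_{\rho\rho}|\le\frac{C\alpha}{1+\rho},\qquad
|S^n_{\rho u}|\le\frac{C\alpha}{\sqrt{1+\rho+u^2}},\qquad
|S^n_{uu}|\le C\alpha .
\end{equation}
Starting the construction with $\alpha/(2C)$ in place of $\alpha$, we obtain
the first bound in \eqref{c2}. On the axis $\nabla S^n=(g(\rho),0)$. Integrating
in $u$, we get $|\nabla S^n\cdot p|\le(\sqrt{1+\rho}+|u|)\,|p|_\rho$, which
gives the second bound in \eqref{c2}.

By \eqref{outer}, $\nabla S^n=0$ for $\rho\ge\overline\rho:=C'(1+|u|)$.
Integrating \eqref{hessn} in $\rho$ from $\overline\rho$ downwards gives
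\[
\rho\,|S^n_\rho|\le C\overline\rho,\qquad
|S^n_u|\le\frac{C\overline\rho}{1+|u|}.
\]
With \eqref{fluxbounds}, this shows that
$|F^n_u|=|S^n_\rho\Psi^n_u+S^n_u\Phi^n_u|\le C'(1+|u|)$. On the axis we have
$\Psi^n_\rho=S^n_u=0$, so $F^n(\rho,0)=0$. Integration in $u$ proves
\eqref{c3}. \qed

\section{Proof of the tools}\label{s:toolsproof}

We use the entropy inequality $\E_\mu V\le H(\mu\,|\,\nu)+\log\E_\nu e^V$ and
two classical bounds for a sum $X=\sum X_j$ of independent variables with mean
$\overline X$ (see \cite{Hoe}):
\begin{align}
\Prob\Big((X-\overline X)^2>y\sum b_j^2\Big)&\le2e^{-y/2}
&&\text{if }|X_j|\le b_j,\label{hoeffding}\\
\Prob\big(X\log(X/\overline X)-X+\overline X>y\big)&\le2e^{-y}
&&\text{if }0\le X_j\le1.\label{chernoff}
\end{align}
Throughout this section $m=2l+1$ is the number of sites in a block.

\subsection{Proof of the fixed time bound (Proposition \ref{p:fixed})}

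Let $\overline U$ be the mean of $\hU(x)$ under $\nu^n_t$. Then
$\overline U=U(t,x)+\cO(l/n)$. Since $|\hU|\le C\eps^{-2}$, replacing $U$ by
$\overline U$ changes $\cE$ by $o(1)$. Apply \eqref{chernoff} to
$l\wh\eta/\max\eta$ and \eqref{hoeffding} to $l\wh\zeta$. This gives
\[
\nu^n_t\big(l\eps^2\,\cE(\hU\,|\,\overline U)>y\big)\le4e^{-cy}.
\]
By the entropy inequality,
\[
\E\,\cE(t,x)\le\frac{C\,(H_x+1)}{l\eps^2}+o(1),
\]
where $H_x$ is the relative entropy of the marginals of $\mu^n_t$ and $\nu^n_t$
on $I(x)$. Relative entropy with respect to a product measure is superadditive
over disjoint blocks. Averaging over the translates of $\lfloor n/m\rfloor$
disjoint blocks, we get
\[
\int_\T H_x\,dx\le\frac{H(\mu^n_t\,|\,\nu^n_t)}{\lfloor n/m\rfloor}
\le Cl\eps^2h^n(t).
\]
Since $l\eps^2\to\infty$, the proposition follows. \qed

\subsection{Reduction to product measures}

The rounding step in the next proof is the proximity argument of integer
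programming \cite{CGST}.

\begin{lemma}\label{l:types}
If $\Omega^m_{N,Z}\neq\emptyset$ and $p=\pi_{N/m,Z/m}$, then
$\pi^m_{N,Z}\le m^C\,p^{\otimes m}$.
\end{lemma}

\begin{proof}
Every probability measure $q$ on $\Omega$ that gives $(\eta,\zeta)$ the mean
$(N/m,Z/m)$ is carried by the support of $p$. On that support $\log(p/\pi)$ is
an affine function of $(\eta,\zeta)$. It follows that
\begin{equation}\label{pyth}
H(q\,|\,p)=H(q\,|\,\pi)-H(p\,|\,\pi),
\end{equation}
and that $\pi^m_{N,Z}$ is $p^{\otimes m}$ conditioned on $\Omega^m_{N,Z}$. So
it suffices to show that $p^{\otimes m}(\Omega^m_{N,Z})\ge m^{-C}$.

The vectors of $\R^\Omega$ orthogonal to $1,\eta,\zeta$ form a rational
subspace. Its intersection with each closed orthant is a cone generated by
finitely many integer vectors, which we fix independently of $m$. Let $q$ be
the empirical distribution of a configuration in $\Omega^m_{N,Z}$. Write
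$m(q-p)=\sum t_ie_i$, where $t_i\ge0$ and the $e_i$ are the generators of one
such cone. Define $q'$ by
\[
mq'=mq-\sum\lfloor t_i\rfloor e_i=mp+\sum\big(t_i-\lfloor t_i\rfloor\big)e_i .
\]
The coordinates of $mq'$ are integers lying between those of $mp$ and $mq$.
Thus $q'$ is also the empirical distribution of a configuration in
$\Omega^m_{N,Z}$, and $|q'-p|\le C/m$. By \eqref{pyth} and the modulus of
continuity of $y\log y$, we have $mH(q'\,|\,p)\le C\log m$. Finally, by the
method of types \cite[Theorem 11.1.4]{CT}, the empirical distribution $q'$ has
$p^{\otimes m}$-probability at least $(m+1)^{-|\Omega|}e^{-mH(q'|p)}$.
\end{proof}

Put $\Lambda=l^3n^{-1-3\beta-\delta}$. By \eqref{small},
$\Lambda\ge n^{2\beta}$, so that $\log n=o(\Lambda)$.

\begin{lemma}\label{l:block}
Let $V(x)\ge0$ depend only on the spins in $I(x)$. Suppose that
$\pi_{\rho,u}^{\otimes m}(V(x)>y)\le Ce^{-cy}$ for all $x\in\T$, $y>0$ and
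$(\rho,u)\in\dom$. Then
\[
\av{V}\le C\Lambda\big(s^n(t)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Let $\Delta_j(t)=\E_{\pi^n}\,d_j(d\mu^n_t/d\pi^n)$. The entropy of a Markov
chain relative to a stationary measure decreases at a rate at least twice the
Dirichlet form of the square root of the density
\cite[Appendix 1, Section 9]{KL}. Dropping the nonnegative contribution of
$L^n$, we get
\begin{equation}\label{production}
\int_0^t\sum_{j\in\T^n}\Delta_j(t')\,dt'\le n^{-3\beta-\delta}s^n(t).
\end{equation}

By Lemma \ref{l:types}, $\log\E^m_{N,Z}\,e^{cV(x)/2}\le C\log n$. Condition the
marginal of $\mu^n_t$ on $I(x)$ on the totals $(N,Z)$, and apply the entropy
inequality and then (I). Averaging over $(N,Z)$ produces the Dirichlet form of
the square root of the marginal density. By convexity this is at most
$\sum_{j\in I(x)}\Delta_j(t)$. Hence
\[
\E_{\mu^n_t}V(x)\le Cm^2\sum_{j\in I(x)}\Delta_j(t)+C\log n .
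\]
A given site belongs to $I(x)$ for a set of $x$ of measure $m/n$. Integrate
over space and time and use \eqref{production}.
\end{proof}

\subsection{Proof of the time-averaged bound (Proposition \ref{p:current})}

\emph{Block replacement.} Under $\pi_{\rho,u}^{\otimes m}$ the averages
$\wh\eta,\wh\zeta,\wh\psi,\wh\phi$ have means
$\rho,u,\Psi(\rho,u),\Phi(\rho,u)$. Apply \eqref{hoeffding} to each of them,
treating even and odd $j$ separately. Since $\Psi$ and $\Phi$ are Lipschitz,
Lemma \ref{l:block} applies to $V=l\,|\mathbf e|^2$, where
\[
\mathbf e=(\mathbf e_1,\mathbf e_2)
=(\wh\psi,\wh\phi)-(\Psi,\Phi)(\wh\eta,\wh\zeta).
\]
As $\Lambda/l=\sigma\eps^6\,(l/n^{\delta-\beta})^2$, we obtain
\begin{equation}\label{oneblock}
\sigma^{-1}\eps^{-6}\av{|\mathbf e|^2}\le o(1)\big(s^n(t)+1\big).
\end{equation}

\emph{Gradients.} Let $\xi$ be one of $\eta,\zeta,\kappa,\chi$. There are $l$
indices $j$ with $y_j=(nx-j)/l\in[0,1)$, and $k'(y_j-1)=-k'(y_j)$ for them, by
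\eqref{kernel}. Summing over these indices, we have
\[
\px\wh\xi=\frac n{l^2}\sum_jX_j,\qquad X_j=k'(y_j)(\xi_j-\xi_{j+l}),\qquad
\sum_jX_j^2\le Cl\,\wh{\xi^2}.
\]
The last bound uses $(k')^2\le36k$ at $y_j$ and at $y_j-1$. Under
$\pi_{\rho,u}^{\otimes m}$ the $X_j$ are independent and symmetric. Apply
\eqref{hoeffding} conditionally on their absolute values. It shows that Lemma
\ref{l:block} applies to $V=l^3n^{-2}(\px\wh\xi)^2/\wh{\xi^2}$, with $0/0=0$.
As $n^2l^{-3}\Lambda=\eps^2/\sigma$, we obtain
\[
\sigma\eps^{-2}\av{(\px\wh\xi)^2/\wh{\xi^2}}\le Cs^n(t)+o(1).
\]
Now $\wh{\xi^2}\le C$ for $\xi=\zeta,\chi$. For $\xi=\eta,\kappa$ we have
$\xi^2\le C\eta$, so $\wh{\xi^2}\le C\eps^2\hr$. With
$\mathbf k=(\eps^{-2}\wh\kappa,\eps^{-1}\wh\chi)$, it follows that
\begin{equation}\label{gradient}
\sigma\av{|\px\hU|_{\hr}^2+|\px\mathbf k|_{\hr}^2}\le Cs^n(t)+o(1).
\end{equation}

\emph{The current.} A shift by one site shifts block averages by $1/n$. By (F),
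we therefore have the exact identity
\[
G^n\hr(x)=-\eps^{-3}\px\bigg\{n\int_{x-1/n}^x
\Big(\wh\psi(y)-n^\delta\big(\wh\kappa(y+\tfrac1n)-\wh\kappa(y)\big)\Big)\,dy\bigg\}.
\]
The derivative of a block average is $\cO(n/l)$ and has Lipschitz constant
$\cO(n^2/l^2)$. Since $l\le n^\delta$, the expression in braces equals
$\wh\psi-n^{\delta-1}\px\wh\kappa+\cO(n^\delta/l^2)$. The same holds for
$G^n\hu$, with $\eps^{-2},\phi,\chi$ in place of $\eps^{-3},\psi,\kappa$. So
\eqref{conslaw} holds with a $C^1$ field
\[
J=(\eps^{-3}\mathbf e_1,\ \eps^{-2}\mathbf e_2)-\sigma\,\px\mathbf k
+\cO\big(n^{3\beta+\delta}/l^2\big).
\]
The last term contributes $\cO(n^{1+5\beta+\delta}/l^4)=o(1)$ to $\cQ$. The
other contributions are bounded by \eqref{oneblock} and \eqref{gradient}. \qed

\end{document}
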